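\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}
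\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Optimal frame bounds for orbits of two commuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguilera, Cabrelli, Carbajal and Paternostro proved that every frame $\{T^kL^jw_i\}$ generated by two commuting operators is similar to a model frame built from shifts. We make this characterization quantitative. We estimate from both sides, in terms of singular values, how close to unitary the similarity with a model of multiplicity $m$ can be. This is the same as asking how well $m$ generators can reproduce the frame operator. Our constants depend neither on the operators nor on any dimension. The number of generators needed to reproduce the frame operator within a factor $\kappa\ge2$ is found up to an absolute constant. Passing from $\kappa=2$ to $\kappa=1+\eps$ multiplies this number by at most $C/\eps$, which is optimal. The main tool is a dimension-free operator corona theorem modulo finite rank.
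\end{abstract}

\maketitle

\section{Introduction}

Let $\HH$ be a separable Hilbert space. A countable family $\{g_i\}\subset\HH$ is a frame if $A\|f\|^2\le\sum_i|\langle f,g_i\rangle|^2\le B\|f\|^2$ for some $A,B>0$ and all $f\in\HH$. The ratio $B/A$ measures how stably $f$ is recovered from its samples. In dynamical sampling \cite{ACMT} the family consists of orbits, one for each sensor. There are then two costs to balance: the number of orbits and the ratio of the frame bounds.

We study this balance for the systems
\begin{equation}\label{system}
\{T^kL^jw_i:\ k\in\Z,\ j\in\N_0,\ i\in I\},
\end{equation}
where $T$ and $L$ are commuting bounded operators and $T$ is invertible. They appear in dynamical sampling on shift-invariant spaces \cite{ACCP21}. The main theorem of \cite{ACCP}, which extends results of \cite{CHP,CMS} for one operator, says that \eqref{system} is a frame if and only if it is similar to a \emph{basic} system in a model subspace of $L^2(\TT,H^2_{\ell^2(I)})$. That theorem takes the generators as given. It does not say how small the multiplicity of the model can be made, nor how far from unitary the similarity then has to be.

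For one operator $L$, the two extreme cases have been considered. By \cite{ACNP}, if $L$ generates a Parseval frame, then the least number of generators of such a frame is the rank of $\Id-LL^*$. If any frame bounds are allowed, one has to minimize this rank over all contractions similar to $L$; see also \cite{Ga,GKM}. In \cite{CMS}, the frames of a model of finite multiplicity are described by a matrix corona condition, which gives a lower bound for the number of orbits. However, the bounds in the matrix corona theorem grow exponentially with the size of the matrix, and the theorem fails for operators \cite{Tr04}. In finite dimensions, lower bounds for $B/A$ appear in control theory, for instance in \cite{MR}.

Our main result, Theorem \ref{main}, covers the range between these two extremes. Given any frame \eqref{system}, let $\kappa_m$ be the best ratio of frame bounds, measured against this frame, that $m$ generators can achieve. We define numbers $\sigma_n$ from the singular values of the M\"obius transforms of the fibers of $L$, and we prove that
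\[
\sigma_m\ \le\ \log\kappa_m\ \le\ C\,\frac nm\,(1+\sigma_n)\qquad\text{whenever } m\ge Cn,
\]
with an absolute constant $C$. For each $\theta\in(0,1)$ we also prove that $\log\kappa_m\le\max\{\sigma_n,\sigma_n^\theta\}$ when $m\ge C_\theta n$. The order $n/m$ is optimal, and the last estimate is false for $\theta=1$. Neither normality nor finiteness of $I$ is assumed.

In particular, if $n$ generators give the ratio $2$, then $Cn/\eps$ generators give the ratio $1+\eps$. This is an analogue for orbits of the sparsification theorem of Batson, Spielman and Srivastava \cite{BSS}, although our new generators are not selected among the old ones.

The proof starts from a formula: in a model space with inner function $\Theta$, the number $\kappa_m$ is the minimum of $\|Z\|_\infty^2$ over analytic $Z$ such that $\Id-\Theta Z$ has rank at most $m$. We solve this problem near each point of the disk by a random construction, and we glue the local solutions with scalar functions, which do not see the dimension.

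Section \ref{s:pre} contains the notation and the known results that we use. In Section \ref{s:sys} we state the main theorem and prove the lower bound. The corona theorem modulo finite rank is proved in Section \ref{s:corona}. In Section \ref{s:tight} we deduce the upper bounds and show that they are sharp.

\section{Preliminaries}\label{s:pre}

Hilbert spaces are complex and separable. The letters $C,c$ denote positive absolute constants that may change from line to line, and $C_q$, $C_\theta$, etc.\ depend only on the subscript. The circle $\TT$ carries its normalized measure. For $z$ in the unit disk $\DD$ we put $b_z(w)=(w-z)/(1-\bar zw)$, we let $\omega_z$ be the harmonic measure at $z$, and $\cP[u](z)=\int u\,d\omega_z$.

We write $s_1(X)\ge s_2(X)\ge\dots$ for the singular values (approximation numbers) of an operator $X$, and $\|X\|_{S_1}$, $\|X\|_{S_2}$ for its trace and Hilbert--Schmidt norms. Recall that $\|\wedge^kX\|=s_1(X)\cdots s_k(X)$. For a contraction $X$ we set
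\[
\mu_j(X)=1-s_j(\Id-XX^*).
\]
Thus $\mu_j(X)$ is the infimum of the $\mu$ such that $\|X^*e\|^2\le\mu\|e\|^2$ on some subspace of dimension $j$, and it is $1$ if there is no subspace of that dimension.

\subsection{Operator-valued functions and model spaces}
The facts in this subsection can be found in \cite{NFBK}. Let $H^\infty(\cE,\KK)$ be the space of bounded analytic functions on $\DD$ whose values are operators from $\cE$ to $\KK$. Such a function $F$ acts by multiplication, $M_F:H^2_\cE\to H^2_\KK$. It is \emph{inner} if its boundary values are isometries, and \emph{outer} if $M_F$ has dense range. Its \emph{rank} is $\sup_z\rank F(z)$. By looking at minors, this is also the essential supremum of the rank on $\TT$, and the condition $\rank F\le m$ passes to weak$^*$ limits.

Every $F$ factors as $\Phi O$, with $\Phi$ inner and $O$ outer. Here $\|O\|_\infty=\|F\|_\infty$, and $\Phi$ has $\rank F$ columns. If $O$ is outer and $F^*F\le O^*O$ on $\TT$, then the same inequality holds in $\DD$. A positive matrix function on $\TT$ that is bounded and has bounded inverse equals $O^*O$, with $O$ and $O^{-1}$ bounded and analytic.

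Let $S$ be the unilateral shift on $H^2_\KK$. Its \emph{model spaces}, that is, the $S^*$-invariant subspaces, are the spaces $K_\Theta=H^2_\KK\ominus\Theta H^2_\cE$ with $\Theta$ inner, where $\cE=\{0\}$ is allowed. We write $P_\Theta=\Id-M_\Theta M_\Theta^*$ and $A_\Theta=P_\Theta S|_{K_\Theta}$. The \emph{commutant lifting theorem} says that if $X:H^2_{\cE'}\to K_\Theta$ is bounded and $XS=A_\Theta X$, then $X=P_\Theta M_G$ with $\|G\|_\infty=\|X\|$.

For $H\in H^\infty(\cE,\KK)$ with $\|H\|_\infty\le1$ and $n\in\N$, we define
\[
\Sigma_n(H)=\sup_{z\in\DD}\ \sum_{j>n}\log\frac1{\mu_j(H(z))}\in[0,\infty].
\]
Since $1-\mu\le\log(1/\mu)$, we have
\begin{equation}\label{trace}
\tr(\Id-H(z)H(z)^*)\le n+\Sigma_n(H),\qquad z\in\DD.
\end{equation}

\subsection{Three known estimates}
The first is Wolff's theorem on ideals \cite[Chapter VIII]{Gar}, in its form for infinitely many functions; see \cite{To} and \cite{Tr07}.

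\begin{theorem}\label{wolff}
Let $g$ be an analytic function on $\DD$ with values in a Hilbert space, and let $\phi$ be a scalar analytic function with $|\phi|\le\|g\|\le1$ in $\DD$. Then there is an analytic row $a$ with $ag=\phi^4$ and $\|a\|_\infty\le C$.
\end{theorem}

\begin{theorem}[\cite{KL}]\label{gauss}
Let $B$ be an operator defined on $\CC^d$, and let $\Omega$ be a $d\times m$ matrix of independent centered Gaussian variables of variance $1/m$. Then
\[
\E\|B\Omega\Omega^*B^*-BB^*\|\le C\big(m^{-1/2}\|B\|\,\|B\|_{S_2}+m^{-1}\|B\|_{S_2}^2\big).
\]
\end{theorem}

The last is the weak type inequality for the Riesz projection $P_+$. It holds for matrices of every size, and hence, by truncation, when there are infinitely many rows.

\begin{theorem}[\cite{Ra}]\label{weak}
For a matrix function $F$ on $\TT$ and $s>0$,
\[
\int_\TT\#\{j:\ s_j(P_+F)>s\}\le\frac Cs\int_\TT\|F\|_{S_1}.
\]
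\end{theorem}

\section{Systems of iterations with prescribed frame bounds}\label{s:sys}

\subsection{The main theorem}
As in \cite{ACCP}, we call $(\HH,T,L,\{w_i\}_{i\in I})$ a \emph{unilateral frame-tuple} if \eqref{system} is a frame of $\HH$. Let $\KK=\ell^2(I)$, with canonical basis $\{e_i\}$. On $L^2(\TT,H^2_\KK)$, let $U$ be the bilateral shift and let $\widehat S$ act pointwise as $S$. A \emph{basic tuple} is $(\cN,U|_\cN,A,\{P_\cN e_i\})$, where $\cN$ is $U$-reducing and $\widehat S^*$-invariant, and $A=P_\cN\widehat S|_\cN$. It generates a Parseval frame.

By \cite[Theorem 3.9]{ACCP}, for each unilateral frame-tuple there are a unique basic tuple and an isomorphism $V:\cN\to\HH$ with $VU=TV$, $VA=LV$ and $VP_\cN e_i=w_i$. The frame operator of \eqref{system} is $\mathsf S=VV^*$. Moreover \cite[Section 4]{ACCP}, $\cN$ has a measurable range function whose values are model spaces $K_{\Theta_\la}$, $\la\in\TT$, and $A$ acts pointwise as $A(\la)=A_{\Theta_\la}$.

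\begin{definition}
For $m\in\N$, let $\kappa_m\in[1,\infty]$ be the infimum of the $\kappa\ge1$ for which there are $v_1,\dots,v_m\in\HH$ such that $\{T^kL^jv_i\}_{k,j,i}$ is a frame whose frame operator lies between $\mathsf S$ and $\kappa\mathsf S$. For $n\in\N$, let
\[
\sigma_n=\frac1n\,\esssup_{\la\in\TT}\ \sup_{z\in\DD}\ \sum_{j>n}\log\frac1{\mu_j\big(b_z(A(\la))\big)}.
\]
\end{definition}

By the theorem just quoted, $\sqrt{\kappa_m}$ is the infimum of $\|W\|\|W^{-1}\|$ over the similarities $W$ between $(U|_\cN,A)$ and the pair of operators of a basic tuple with $m$ generators.

The numbers $\sigma_n$ can be computed without the model. Indeed, $\mathsf S^{-1/2}V$ is unitary, so the $A(\la)$ are the fibers of $\mathsf S^{-1/2}L\mathsf S^{1/2}$ in the spectral decomposition of the unitary operator $\mathsf S^{-1/2}T\mathsf S^{1/2}$. For example, let $T$ be unitary with absolutely continuous spectral measure, as is the translation in a shift-invariant space. Let $L$ be a contraction that commutes with $T$, with $L^{*j}\to0$ strongly. If $\{T^ku_i\}$ is a Parseval frame of $\HH$, then $w_i=(\Id-LL^*)^{1/2}u_i$ gives $\mathsf S=\Id$. In this case the $A(\la)$ are the fibers of $L$, and $\kappa_m$ is the best ratio of frame bounds with $m$ generators.

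\begin{theorem}\label{main}
For every unilateral frame-tuple and all $m,n\in\N$ the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item $\log\kappa_m\ge\sigma_m$.
\item If $m\ge Cn$, then $\log\kappa_m\le C\dfrac nm(1+\sigma_n)$.
\item If $0<\theta<1$ and $m\ge C_\theta n$, then $\log\kappa_m\le\max\{\sigma_n,\sigma_n^\theta\}$.
\end{enumerate}
The order $n/m$ in {\rm(ii)} is optimal, and {\rm(iii)} is false for $\theta=1$.
\end{theorem}

\begin{corollary}\label{cor}
Let $N(\kappa)$ be the least $m$ with $\kappa_m\le\kappa$, and let $n(\kappa)$ be the least $n$ with $\sigma_n\le\log\kappa$, where $\min\emptyset=\infty$. Then
\begin{enumerate}[label=\rm(\alph*)]
\item $n(\kappa)\le N(\kappa)\le Cn(\kappa)$ for every $\kappa\ge2$;
\item $N\big((2\kappa)^{1/q}\big)\le CqN(\kappa)$ for all $\kappa,q\ge1$. In particular, $N(1+\eps)\le CN(2)/\eps$ for $0<\eps\le1$.
\end{enumerate}
\end{corollary}

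\begin{proof}
By (i), $n(\kappa)\le N(\kappa)$. By (ii), $\log\kappa_m\le Cn(\kappa)\log(2\kappa)/m$ for $m\ge Cn(\kappa)$. Both claims follow.
\end{proof}

\subsection{Reduction to model spaces}

\begin{proposition}\label{formula}
Let $\Theta\in H^\infty(\cE,\KK)$ be inner, $m\in\N$ and $\kappa\ge1$. The following are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item There are $x_1,\dots,x_m\in K_\Theta$ such that $\{A_\Theta^jx_i\}_{j\ge0,\,i\le m}$ is a frame of $K_\Theta$ with bounds $1/\kappa$ and $1$.
\item There is an inner $\Phi$ with at most $m$ columns such that $\|P_\Phi P_\Theta\|^2\le1-1/\kappa$.
\item There is $Z\in H^\infty(\KK,\cE)$ with $\|Z\|_\infty^2\le\kappa$ and $\rank(\Id-\Theta Z)\le m$.
\end{enumerate}
\end{proposition}

\begin{proof}
The inequality in (b) means that $P_\Theta M_\Phi M_\Phi^*P_\Theta\ge\kappa^{-1}P_\Theta$, and it is symmetric in $\Phi$ and $\Theta$. So (b) gives (a), with the columns of $\Phi$ projected onto $K_\Theta$. If (a) holds, the synthesis operator is $P_\Theta M_G$, where $G$ has $m$ columns and $\|G\|_\infty\le1$. The inner factor $\Phi$ of $G$ satisfies $M_GM_G^*\le M_\Phi M_\Phi^*$, and (b) follows.

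Assume (b). The operator $X=P_\Phi M_\Theta:H^2_\cE\to K_\Phi$ satisfies $XX^*\ge1/\kappa$ and $XS=A_\Phi X$. Its restriction $X_0$ to the model space $(\ker X)^\perp$ is invertible. Lifting $X_0^{-1}P_\Phi$ we get $Z$ with $\|Z\|_\infty^2\le\kappa$ and $XM_Z=P_\Phi$. Then $(\Id-\Theta Z)H^2_\KK$ lies in the range of $M_\Phi$, which gives (c).

Assume (c), and let $\Phi$ be the inner factor of $\Id-\Theta Z$. For $x\in K_\Phi$ we have $x=M_Z^*M_\Theta^*x$. Hence $\|x\|^2\le\kappa(\|x\|^2-\|P_\Theta x\|^2)$, which is (b).
\end{proof}

Let $\kappa_m(\Theta)$ be the infimum of these $\kappa$. If finite, it is attained, by (c) and weak$^*$ compactness.

\begin{lemma}\label{fibers}
We have $\kappa_m=\esssup_\la\kappa_m(\Theta_\la)$ and $n\sigma_n=\esssup_\la\Sigma_n(\Theta_\la)$. The infimum defining $\kappa_m$ is attained when it is finite.
\end{lemma}

\begin{proof}
Using $V$, we may assume that the tuple is basic. For $f,v\in\cN$,
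\[
\sum_{k\in\Z}|\langle f,U^kA^jv\rangle|^2=\int_\TT|\langle f(\la),A(\la)^jv(\la)\rangle|^2\,d\la .
\]
Take $f=1_EP_\cN x$, with $E\subset\TT$ measurable and $x$ in a countable dense subset of $H^2_\KK$. We see that $v_1,\dots,v_m$ generate a frame with bounds $1/\kappa$ and $1$ if and only if their values satisfy Proposition \ref{formula}(a) for a.e.\ $\la$.

We may take the range function to be Borel. Then the set of $(\la,x_1,\dots,x_m)$ satisfying (a) is Borel, since the frame inequalities need only be tested on the vectors $P_{\Theta_\la}x$. If its sections are nonempty for a.e.\ $\la$, the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke} gives a measurable selection. As $\|x_i\|\le1$, the selection defines vectors of $\cN$. This proves the claims about $\kappa_m$.

Finally, let $Ex=(1-|z|^2)^{1/2}x(z)$ for $x\in K_\Theta$. Then $E^*E=\Id-b_z(A_\Theta)b_z(A_\Theta)^*$ and $EE^*=\Id-\Theta(z)\Theta(z)^*$. Therefore $\mu_j(b_z(A_\Theta))=\mu_j(\Theta(z))$.
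\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
Let $Z$ be as in Proposition \ref{formula}(c), and let $R=\Id-\Theta Z$. For a.e.\ $\zeta\in\TT$, the operator $Z(\zeta)$ is isometric on $\ker R(\zeta)$, so $s_{m+1}(Z(\zeta))\le1$. Thus $\|\wedge^kZ\|^2\le\kappa^m$ for every $k$, first on $\TT$ and then in $\DD$.

Fix $z\in\DD$. For $e\in\ker R(z)^*$ we have $Z(z)^*\Theta(z)^*e=e$. Taking exterior powers, the compression of $\Theta(z)\Theta(z)^*$ to any $k$-dimensional subspace of $\ker R(z)^*$ has determinant at least $\kappa^{-m}$. This kernel has codimension at most $m$. By the min-max principle and interlacing, $\prod_{j=m+1}^{m+k}\mu_j(\Theta(z))\ge\kappa^{-m}$ for every $k$. So $\Sigma_m(\Theta)\le m\log\kappa$, and Lemma \ref{fibers} applies.
\end{proof}

\section{A corona theorem modulo finite rank}\label{s:corona}

The purpose of this section is to prove the following result.

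\begin{theorem}\label{corona}
Let $H\in H^\infty(\cE,\KK)$, with $\|H\|_\infty\le1$ and $H(\zeta)$ injective for a.e.\ $\zeta\in\TT$. If $\Sigma_n(H)<\infty$ and $m\ge Cn$, there is $Z\in H^\infty(\KK,\cE)$ such that
\[
\rank(\Id-HZ)\le m,\qquad\|Z\|_\infty\le Ce^{C\Sigma_n(H)/m}.
\]
\end{theorem}

\subsection{Gluing local solutions}
The exponential weights in the next lemma come from Jones' solution of the $\bar\partial$-equation \cite{Jo}.

\begin{lemma}\label{partition}
For each $a\in\DD$, let $u_a\ge0$ be a function on $\TT$ with $\cP[u_a](a)\le1$. Then there are at most countably many points $a_j\in\DD$ and functions $\psi_j\ge0$, with $\log\psi_j\in L^1(\TT)$, such that:
\begin{enumerate}[label=\rm(\alph*)]
\item $\sum_j\psi_j\le1$;
\item for each $z\in\DD$ there is $j$ with $\cP[u_{a_j}-\log\psi_j](z)\le C$;
\item for each $\rho\in(0,1)$ the indices split into at most $C_\rho$ classes, so that $\min\{\psi_i,\psi_j\}\le\rho$ for distinct $i,j$ in the same class.
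\end{enumerate}
\end{lemma}

\begin{proof}
For a dyadic arc $J$ with center $\zeta_J$, put $z_J=(1-|J|)\zeta_J$, $u_J=u_{z_J}$ and $p_J(\zeta)=|J|^2/|\zeta-z_J|^2\le1$. We use two standard estimates.

First, if $u\ge0$ and $Q$ runs over disjoint dyadic subarcs of a dyadic arc $D$, each with $\cP[u](z_Q)>\Lambda$, then
\begin{equation}\label{F1}
\sum|Q|\le C\Lambda^{-1}|D|\,\cP[u](z_D).
\end{equation}
Indeed, the part of $u$ outside $3D$ contributes at most $C\cP[u](z_D)$ at $z_Q$, and the maximal theorem applies to the rest.

Second, call a family $\cS$ of dyadic arcs \emph{sparse} if $\sum_{J\in\cS,\,J\subset Q}|J|\le2|Q|$ for all dyadic $Q$. For such a family,
\begin{equation}\label{F2}
\sum_{J\in\cS,\ |J|\le|Q|}\cP[p_J](z_Q)\le C.
\end{equation}
This follows from $\cP[p_J](z_Q)\le4|J||Q|/|1-\bar z_Jz_Q|^2$, grouping the $J$ according to the dyadic arc of length $|Q|$ that contains them.

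We construct $\cS$ by decreasing length, starting with $\TT\in\cS$. Given $Q$, let $D$ be the smallest arc of $\cS$ that strictly contains it. We put $Q$ in $\cS$, and call it a child of $D$, if
\begin{equation}\label{stop}
\cP\Big[u_D+\sum_{J\in\cS,\ |Q|<|J|\le|D|}p_J\Big](z_Q)>\Lambda .
\end{equation}
Suppose that the family $\cS_k$ of chosen arcs of length at least $2^{-k}$ is sparse. Apply \eqref{F1} and \eqref{F2} to $u=u_D+\sum_{J\in\cS_k,\,|J|\le|D|}p_J$. If $\Lambda$ is a large absolute constant, the children of $D$ in $\cS_{k+1}$ have total length at most $|D|/2$. So $\cS_{k+1}$ is sparse, and by induction so is $\cS$.

List $\cS$ as $J_1,J_2,\dots$ by nonincreasing length, write $p_j=p_{J_j}$, and put
\[
a_j=z_{J_j},\qquad\psi_j=p_je^{-t_j},\qquad\text{where } t_j=\sum_{i\ge j}p_i\in L^1(\TT).
\]
Then $\psi_j\le e^{-t_{j+1}}-e^{-t_j}$, which gives (a).

By Harnack's inequality it is enough to prove (b) for $z=z_Q$. Let $J_j$ be the smallest arc of $\cS$ that contains $Q$, possibly $Q$ itself. Then $\cP[-\log p_j](z_Q)=2\log(|1-\bar a_jz_Q|/|J_j|)\le C$. Either $Q=J_j$ or \eqref{stop} fails. In both cases \eqref{F2} gives $\cP[u_{a_j}+t_j](z_Q)\le C$.

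For (c), call $i<j$ a neighbor of $j$ if $\psi_i(\zeta),\psi_j(\zeta)>\rho$ for some $\zeta$. Such a $\zeta$ has $p_j(\zeta)>\rho$, so it lies within $2\rho^{-1/2}|J_j|$ of $\zeta_{J_j}$. Hence, for all $l\le j$, the numbers $p_l(\zeta)$ and $p_l(\zeta_{J_j})$ differ by a factor at most $\Gamma=9/\rho$. In particular $p_i(\zeta_{J_j})>\rho/\Gamma$ for every neighbor $i$. If $j$ has $N$ neighbors, the first of them satisfies $\rho<\psi_i(\zeta)\le\exp(-N\rho/\Gamma^2)$. So $N\le C_\rho$, and we assign the classes greedily.
\end{proof}

\begin{lemma}\label{glue}
There is an absolute constant $C_1$ with the following property. Let $H\in H^\infty(\cE,\KK)$ and $m,p\in\N$. Suppose that for each $a\in\DD$ there is a scalar outer function $f_a$, with $\|f_a\|_\infty\le1$ and $|f_a(a)|\ge e^{-p}$, such that
\[
f_a\Id=X_aY_a+HZ_a+E_a .
\]
Here all functions are analytic, $X_a$ has $m$ columns, $X_a,Y_a,Z_a$ have norm at most $1$, and $\|E_a\|_\infty\le e^{-C_1p}$. Then there is an analytic $Z$ with $\|Z\|_\infty\le e^{C_1p}$ and $\rank(\Id-HZ)\le Cm$.
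\end{lemma}

\begin{proof}
Apply Lemma \ref{partition} to $u_a=-p^{-1}\log|f_a|$, and write $j$ in place of the index $a_j$. Let $\beta_j$ be outer with $|\beta_j|=\psi_j$. By (a) and (b), the vector $(\beta_j^{4p}f_j)_j$ has norm between $e^{-Cp}$ and $1$ in $\DD$. Theorem \ref{wolff} gives analytic $g_j$ with $\sum_jg_j\beta_j^{4p}f_j=1$ and $|g_j|\le B^p$, where $B\ge1$ is absolute.

Put $\rho=e^{-C_1}=1/(4B)$ and take the classes $\mathcal C$ of Lemma \ref{partition}(c). Define
\[
R=\sum_{\mathcal C}\Big(\sum_{i\in\mathcal C}\beta_i^{2p}X_i\Big)\Big(\sum_{j\in\mathcal C}g_j\beta_j^{2p}Y_j\Big),\qquad Z_0=\sum_jg_j\beta_j^{4p}Z_j .
\]
The series converge boundedly by (a). We have $\rank R\le Cm$ and $\|Z_0\|_\infty\le B^p$. Moreover,
\[
E:=\Id-R-HZ_0=\sum_jg_j\beta_j^{4p}E_j-\sum_{\mathcal C}\ \sum_{i,j\in\mathcal C,\ i\ne j}g_j(\beta_i\beta_j)^{2p}X_iY_j .
\]
In the last sum $(\psi_i\psi_j)^{2p}\le\rho^p\psi_i\psi_j$. Therefore $\|E\|_\infty\le2B^p\rho^p\le1/2$. With $Z=Z_0(\Id-E)^{-1}$ we get $\Id-HZ=R(\Id-E)^{-1}$.
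\end{proof}

Our first local solutions come from random sampling, as in Maurey's empirical method.

\begin{proposition}\label{KL}
Let $H\in H^\infty(\cE,\KK)$, $\|H\|_\infty\le1$ and $t\ge1$. If $\tr(\Id-H(z)H(z)^*)\le t$ for all $z\in\DD$, there is an analytic $Z$ with $\|Z\|_\infty\le C$ and $\rank(\Id-HZ)\le Ct$.
\end{proposition}

\begin{proof}
Fix $a\in\DD$ and let $F=\Id-HH(a)^*$, so that $\|F\|_\infty\le2$. Expanding $F^*F$ and using $H^*H\le\Id$, we obtain
\begin{equation}\label{local}
\int F^*F\,d\omega_a\le\Id-H(a)H(a)^* .
\end{equation}
Thus $\int\|F\|_{S_2}^2\,d\omega_a\le t$. Let $\eta=e^{-2C_1}$, and choose a projection $\Pi$ of finite rank in $\KK$ with $\int\|F(\Id-\Pi)\|\,d\omega_a\le\eta$.

Apply Theorem \ref{gauss} at each $\zeta\in\TT$ to $B(\zeta)=\binom{F(\zeta)}{F(\zeta)^*}\Pi$, and integrate against $\omega_a$. For some $m\le Ct$ we find a constant $\Omega:\CC^m\to\Pi\KK$ such that $e=\|B\Omega\Omega^*B^*-BB^*\|$ satisfies $\int e\,d\omega_a\le\eta$. Reading the blocks of this operator, we have on $\TT$
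\[
\|F\Omega\|^2\le4+e,\qquad\|\Omega^*F\|^2\le4+e,\qquad\|F^2-F\Omega\Omega^*F\|\le e':=e+2\|F(\Id-\Pi)\| .
\]
Let $f$ be outer with $|f|=(4+e'/\eta)^{-1}$. By Jensen's inequality $|f(a)|\ge1/7\ge e^{-2}$. The identity
\[
f\Id=(f^{1/2}F\Omega)(f^{1/2}\Omega^*F)+H\cdot fH(a)^*(\Id+F)+f(F^2-F\Omega\Omega^*F)
\]
now verifies the hypothesis of Lemma \ref{glue} with $p=2$.
\end{proof}

\subsection{Local solutions with rank below the trace}
For a vector-valued analytic function $g$ with $\|g\|_\infty\le1$, put
\[
\cJ(g)=\int_\TT\|g\|^{-4}+\int_\DD\|g'(w)\|^2\|g(w)\|^{-6}(1-|w|^2)\,dA(w),
\]
where $dA$ is normalized area measure. Note that $\cJ(g)\ge1$.

\begin{lemma}\label{minorant}
If $\cJ(g)<\infty$, there is a scalar outer function $h$ with $\|g\|^{-2}\le|h|$ in $\DD$ and $\int_\TT|h|^\alpha\le C\cJ(g)^\alpha$ for $0<\alpha\le1/2$.
\end{lemma}

\begin{proof}
We have $-\Delta(\delta+\|g\|^2)^{-2}\le8\|g'\|^2\|g\|^{-6}$ for $\delta>0$. Using Green's formula and letting $\delta\to0$,
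\[
\|g(z)\|^{-4}\le\cP[\|g\|^{-4}](z)+4\int_\DD\log\frac1{|b_z(w)|}\,\|g'(w)\|^2\|g(w)\|^{-6}\,dA(w).
\]
Replace $z$ by $b_z^{-1}(\xi)$ and integrate against $dA(\xi)$. By the Schwarz lemma, $\|g(b_z^{-1}(\xi))\|\le3\|g(z)\|$ for $|\xi|\le\|g(z)\|$. So the left side becomes at least $\|g(z)\|^{-2}/81$, and it is infinite if $g(z)=0$. The harmonic term does not change. The logarithm becomes
\[
\tfrac12\big(1-|b_z(w)|^2\big)\le(1-|w|^2)\operatorname{Re}\frac{1+\bar wz}{1-\bar wz}.
\]
Hence $\|g\|^{-2}\le\operatorname{Re}h$ for an analytic $h$ with $0<h(0)\le C\cJ(g)$. This $h$ is outer, and $|h|^\alpha\le\sqrt2\operatorname{Re}h^\alpha$ gives the last claim.
\end{proof}

The next proof uses the device, familiar from random matrix theory, of estimating an inverse by leaving out one column at a time.

\begin{lemma}\label{large}
Let $H$ be a $d\times d$ analytic matrix function with $\|H\|_\infty\le1$. Suppose that $\Sigma_n(H)\le\Sigma$ and $d\le\Sigma$. Let $m\ge\max\{n,12\}$ and $p=\lceil\Sigma/m\rceil$. Then there is an analytic $Z$ with $\|Z\|_\infty\le e^{Cp}$ and $\rank(\Id-HZ)\le Cm$.
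\end{lemma}

\begin{proof}
Let $k=d-n-2m-2$. If $k\le0$ we take $Z=0$. Otherwise, let $v_1,\dots,v_{k+2m}$ be independent and uniformly distributed on the unit sphere of $\CC^d$. For such a vector $v$, a projection $\Pi$ of rank $r>q$, $q\in\N$, and any matrix $B$,
\begin{equation}\label{beta}
\E\|\Pi v\|^{-2q}=\prod_{i=1}^q\frac{d-i}{r-i}\le\Big(\frac d{r-q}\Big)^q,\qquad\E\|Bv\|^4\le\frac{2\|B\|_{S_2}^4}{d^2}.
\end{equation}
In the first three steps we fix $i\le k$.

\emph{Step 1.} Let $g=\bigwedge_{j\ne i}Hv_j$. It has $l=d-n-3$ factors, $\|g\|\le1$ and $\|g'\|\le d\|H'\|$. At each point of $\DD$, and a.e.\ on $\TT$, we have $\prod_{j\le d-n}s_j(H)^2\ge e^{-\Sigma}$. If $\Pi$ projects onto the corresponding $d-n$ right singular vectors, then at that point
\[
\|g\|^2\ge e^{-\Sigma}\Big\|\bigwedge_{j\ne i}\Pi v_j\Big\|^2 .
\]
The last norm is a product of norms of successive projections, of ranks $l+3,l+2,\dots,4$. By \eqref{beta}, $\E\|g\|^{-6}\le e^{3\Sigma}(d^l/l!)^3\le e^{6\Sigma}$. Also $\int\|H'\|_{S_2}^2(1-|w|^2)\,dA\le Cd$. Hence $\E\cJ(g)\le e^{C\Sigma}$. Let $h$ be the function given by Lemma \ref{minorant}.

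\emph{Step 2.} Let $\xi=\bigwedge_{j\le k,\,j\ne i}Hv_j$. For $\zeta\in\TT$, let $\Pi(\zeta)$ be the projection onto the orthogonal complement of the factors of $\xi(\zeta)$. Let $o$ be a scalar outer function with $|o|=\|\xi\|$, and let $\Gamma$ be the outer factor of the operator-valued function $x\mapsto o^{-1}\xi\wedge x$. Then $\Gamma^*\Gamma=\Pi$ on $\TT$. In particular,
\begin{equation}\label{kill}
\Gamma Hv_j=0\qquad\text{for } j\le k,\ j\ne i.
\end{equation}
The function $\wedge^{2m}\Gamma$ is also outer: one approximates a product of constant vectors, one factor at a time, by images of polynomials under $\Gamma$. For $x\in\wedge^{2m}\CC^d$ we have $\|\xi\wedge x\|\le\|(\wedge^{2m}\Gamma)x\|$ on $\TT$, and therefore in $\DD$. Put $B=\Gamma H$ and take $x=\bigwedge_{j>k}H(z)v_j$. We obtain $\|g\|\le\|\wedge^{2m}B\|\le s_m(B)^m$, so that
\[
s_m(B)^{-6}\le|h|^{3/m}\qquad\text{in }\DD.
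\]

\emph{Step 3.} Let $g_i=Bv_i$. The quantity $\cJ(g_i)$ is a Borel function of the $v_j$. Indeed, it depends only on the function $\|g_i\|^2$, and $\|\Gamma(z)x\|^2$ is the infimum of $\int\|\Pi f\|^2d\omega_z$ over polynomials $f$ with $f(z)=x$.

Since $B$ and $h$ do not depend on $v_i$, \eqref{beta} and the Cauchy--Schwarz inequality give
\[
\E_{v_i}\|g_i\|^{-4}\le Cp^3|h|^{3/m},\qquad
\E_{v_i}\|g_i'\|^2\|g_i\|^{-6}\le Cp^3|h|^{3/m}\,d^{-1}\|B'\|_{S_2}^2 .
\]
As $d^{-1}\|B\|_{S_2}^2\le1$, the measure $d^{-1}\|B'\|_{S_2}^2(1-|w|^2)\,dA$ is a Carleson measure with an absolute constant. Therefore
\[
\E_{v_i}\cJ(g_i)\le Cp^3\int_\TT|h|^{3/m}\le Cp^3\cJ(g)^{3/m}.
\]
By Step 1 and Jensen's inequality, $\E\cJ(g_i)\le e^{Cp}$.

\emph{Step 4.} Fix the $v_j$ so that $\sum_{i\le k}\cJ(g_i)\le de^{Cp}$. Let $h_i$ be given by Lemma \ref{minorant} for $g_i$. By Theorem \ref{wolff} there are rows $a_i$ with $a_ig_i=h_i^{-2}$ and $\|a_i\|_\infty\le C$. Let $G$ be the matrix with rows $G_i=h_i^2a_i\Gamma_i$, where $\Gamma_i$ is the function of Step 2, and let $V=[v_1,\dots,v_k]$. By \eqref{kill}, $GHV=\Id$. So $HVG$ is an idempotent of rank $k$, and $\Id-HVG$ has rank $d-k\le Cm$.

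Let $f$ be outer with $|f|=\big(1+m^{-1}\sum_i|h_i|^{1/2}\big)^{-4}$. Jensen's inequality gives $|f(0)|\ge e^{-Cp}$. The function $fG$ is bounded and analytic. By Hadamard's inequality, on $\TT$,
\[
\log\det(\Id+|f|^2G^*G)\le\sum_i\log(1+\|fG_i\|^2)\le8\sum_i\|fG_i\|^{1/4}\le Cm .
\]
Write $\Id+|f|^2G^*G=O^*O$ and $y=O^{-1}$. Then $y$ and $fGy$ are contractive, and $\tr(\Id-yy^*)\le\log|\det O|^2\le Cm$ in $\DD$. Proposition \ref{KL} gives $Z_1$ with $\|Z_1\|_\infty\le C$ and $\rank(\Id-yZ_1)\le Cm$. So $G_0=fGyZ_1$ satisfies $\|G_0\|_\infty\le C$ and $\rank(fG-G_0)\le Cm$. Since $\|V\|_{S_2}^2\le d$, there is also a constant matrix $V_0$ with $\|V_0\|\le\sqrt p$ and $\rank(V-V_0)\le m$.

It follows that $f\Id-HV_0G_0$ has rank at most $Cm$ and norm at most $C\sqrt p$. Take its inner-outer factorization and divide by $C\sqrt p$. This is the hypothesis of Lemma \ref{glue} at $a=0$, with no error term and with $Cm$, $Cp$ in place of $m$, $p$. The assumptions on $H$ are invariant under automorphisms of $\DD$, so the hypothesis holds at every $a$.
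\end{proof}

\begin{proof}[Proof of Theorem \ref{corona}]
By \eqref{trace} and Proposition \ref{KL}, $\Id-HZ_0=\Phi Y$, where $\|Z_0\|_\infty,\|Y\|_\infty\le C$ and $\Phi$ is inner with $d\le C(n+\Sigma_n(H))$ columns. The block rows
\[
\widetilde H=[\,\Id-Y\Phi,\ YH\,],\qquad\widetilde\Psi=[\,Z_0\Phi,\ \Id-Z_0H\,]
\]
satisfy $\Phi\widetilde H=H\widetilde\Psi$. Since $H(\zeta)$ is injective, $\binom{\widetilde\Psi}{\widetilde H}$ has rank at most $d$. Let $\binom{\Psi_1}{H_1}$ be its inner factor, with zero columns added so that $H_1$ is $d\times d$. Then $\Phi H_1=H\Psi_1$, and $\widetilde H=H_1O$ with $\|O\|_\infty\le C$.

Suppose that $\|H_1(z)^*e\|\le\delta\|e\|$ on a subspace of dimension $j$. On this subspace, $e-\Phi(z)^*Y(z)^*e$ and $H(z)^*Y(z)^*e$ have norm at most $C\delta\|e\|$. If $C\delta\le1/2$, then $\|Y(z)^*e\|\ge\|e\|/2$, and so $\mu_j(H(z))\le4C^2\delta^2$. For larger $\delta$ this inequality is trivial. Thus $\mu_j(H_1(z))\ge c\mu_j(H(z))$, and $\Sigma_n(H_1)\le\Sigma_n(H)+Cd$.

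Apply Lemma \ref{large} to $H_1$, with $\Sigma=C(n+\Sigma_n(H))$ and with $\lfloor cm\rfloor$ in place of $m$. We get $Z_1$ with $\rank(\Id-H_1Z_1)\le m$ and $\|Z_1\|_\infty\le Ce^{C\Sigma_n(H)/m}$. Then $Z=Z_0+\Psi_1Z_1Y$ satisfies $\Id-HZ=\Phi(\Id-H_1Z_1)Y$.
\end{proof}

\section{Nearly tight frames}\label{s:tight}

Theorem \ref{corona} loses a constant factor, so it cannot give ratios close to $1$ directly. We apply it instead to a matrix weight that is small on $K_\Theta$. In this section $\Theta\in H^\infty(\cE,\KK)$ is inner, and $X$ denotes a matrix function with finitely many columns, all in $K_\Theta$. We write $\|X\|_2^2=\int_\TT\|X\|_{S_2}^2$.

\begin{lemma}\label{weight}
Let $\alpha,\Lambda>0$. Suppose that for every projection $\Pi$ of finite rank in $\KK$ and every $X$ there is a measurable matrix function $W$, acting in $\Pi\KK$, such that
\[
0\le W\le\Id,\qquad\det W\ge e^{-\Lambda},\qquad\|W^{1/2}\Pi X\|_2^2\le\alpha\|X\|_2^2 .
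\]
Then $1-1/\kappa_m(\Theta)\le C\alpha e^{C\Lambda/m}$ for all $m\ge C$.
\end{lemma}

\begin{proof}
Fix $\Pi$. The functions $W$ satisfying the first two conditions form a convex, weak$^*$ compact set. Given $x_1,\dots,x_l\in K_\Theta$, one of these $W$ has $\|W^{1/2}\Pi x_i\|^2\le\alpha\|x_i\|^2$ for every $i$. Otherwise, separation in $\mathbb R^l$ would give $c_i\ge0$ such that the matrix with columns $\sqrt{c_i}\,x_i$ contradicts the hypothesis. By compactness, a single $W$ works for all $x\in K_\Theta$.

Write $W=y^*y$, with $y$ and $y^{-1}$ bounded and analytic. Then $\|y\|_\infty\le1$ and $|\det y|^2\ge e^{-\Lambda}$ in $\DD$. Apply Theorem \ref{corona}, with $n=1$, to the transpose of $y$. We get $Z$ with $\|Z\|_\infty\le Ce^{C\Lambda/m}$ such that $R_\Pi=(\Id-Zy)\Pi$ has rank at most $m$. For $x\in K_\Theta$,
\[
\|\Pi x-R_\Pi x\|^2\le C\alpha e^{C\Lambda/m}\|x\|^2 .
\]
Let $\Pi$ increase to $\Id$, and let $R$ be a weak$^*$ limit point of the $R_\Pi$. Then $\rank R\le m$, and $\|x-Rx\|^2$ has the same bound. If $\Phi$ is the inner factor of $R$, then $\|P_\Phi x\|\le\|x-Rx\|$, and Proposition \ref{formula} finishes the proof.
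\end{proof}

To find $W$, we show that the values of $X$ are close to matrices of small rank. Fix integers $\ell\ge1$ and $r\ge0$. Let $\varphi(x)=\min\{x^2,x^{1/2}\}$, and for a matrix $Y$ put
\[
\nu_k(Y)=\inf\Big\{s>0:\ \sum_{j>kr}\varphi\big(s_j(Y)/s\big)\le\ell\Big\},\qquad\nu=\nu_0 .
\]
Then $\nu(Y)\le\|Y\|_{S_1}/\ell$, and $\nu_k(Y)$ is the minimum of $\nu(Y-R)$ over $\rank R\le kr$. We have $s_{2j-1}(Y+Y')\le s_j(Y)+s_j(Y')$ and $\varphi(x/16)\le\varphi(x)/4$. Hence
\begin{equation}\label{quasi}
\nu(Y+Y')\le32\max\{\nu(Y),\nu(Y')\}.
\end{equation}
The next lemma is a good-$\la$ argument, in the spirit of the mixed-norm inequalities of Bourgain and Davis \cite{BD}.

\begin{lemma}\label{width}
Let $D(z)=\Id-\Theta(z)\Theta(z)^*$, $t\ge1$ and $0<\eps\le1$. Suppose that $\tr D(z)\le t$ and $\sum_{j>r}s_j(D(z))\le\eps t$ for all $z\in\DD$. Then, for $q>2$ and $k\in\N$,
\[
\int_\TT\nu(X)^2\le C\frac t{\ell^2}\|X\|_2^2,\qquad
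\int_\TT\nu_k(X)^2\le C_q\,\eps^{2/q-2/k}\frac t{\ell^2}\|X\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $Z$ be given by Proposition \ref{KL} for $\Theta$. Let $J$ be a dyadic arc and $z=z_J$. Choose a projection $\Pi$ with $\rank(\Id-\Pi)\le r$ and $\tr\Pi D(z)\le\eps t$, and put
\[
F=(\Id-\Theta Z)(\Id-\Theta\Theta(z)^*).
\]
Then $\|F\|_{S_2}^2\le Ct$ on $\TT$, and $\int\|F\Pi\|_{S_2}^2\,d\omega_z\le C\eps t$ by \eqref{local}. So $\|F\Pi\|_{S_2}$ has norm at most $C\eps^{1/q}\sqrt t$ in $L^q(\omega_z)$.

Since $F=\Id-\Theta G$ with $G$ analytic, $P_+(\Pi F^*X)=\Pi X$. Put $X_J=X(z)$ if $J\ne\TT$, and $X_\TT=0$. Theorem \ref{weak}, after a conformal change of variable when $J\neq\TT$, gives
\[
\int\#\{j:\ s_j(\Pi(X-X_J))>s\}\,d\omega_z\le\frac Cs\int\|F\Pi\|_{S_2}\|X\|_{S_2}\,d\omega_z .
\]
As $\int_0^\infty\varphi'(x)x^{-1}dx<\infty$, the same bound holds for the integral of $\sum_j\varphi(s_j(\Pi(X-X_J))/s)$. Let $p<2$ be conjugate to $q$, let $M$ be the Hardy--Littlewood maximal operator, and put
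\[
\mathsf M=\ell^{-1}\eps^{1/q}\sqrt t\,\big(M\|X\|_{S_2}^p\big)^{1/p}.
\]
By the inequalities of Chebyshev and H\"older, the set $G_J=\{\zeta\in J:\nu(\Pi(X(\zeta)-X_J))>s\}$ satisfies
\begin{equation}\label{GJ}
|G_J|\le Cs^{-1}|J|\inf_J\mathsf M .
\end{equation}

Let $i\ge0$, $E=\{\nu_i(X)>s\}$ and $0<\gamma\le\gamma_0$, where $\gamma_0$ is a small absolute constant. The maximal dyadic arcs $J$ with $|J\cap E|>|J|/4$ cover almost all of $E$, and their total length is at most $4|E|$. Consider one of them with $\inf_J\mathsf M\le\gamma s$, so that $|G_J|\le C\gamma|J|$ by \eqref{GJ}. If $J\ne\TT$, then $|J\cap E|\le|J|/2$, and we can pick $\zeta'\in J\setminus(E\cup G_J)$. For $\zeta\in J\setminus G_J$, the matrix $X(\zeta)$ differs from
\[
X(\zeta')+\Pi(X(\zeta)-X_J)-\Pi(X(\zeta')-X_J)
\]
by a matrix of rank at most $r$. By \eqref{quasi}, $\nu_{i+1}(X(\zeta))\le2^{10}s$. If $J=\TT$, this holds off $G_J$ because $X_\TT=0$. Therefore
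\[
|\{\nu_{i+1}(X)>2^{10}s\}|\le C\gamma\,|\{\nu_i(X)>s\}|+|\{\mathsf M>\gamma s\}| .
\]
Integrating against $s\,ds$ and using the maximal theorem in $L^{2/p}$, we get
\[
\int\nu_{i+1}(X)^2\le C\gamma\int\nu_i(X)^2+C_q\gamma^{-2}\eps^{2/q}\frac t{\ell^2}\|X\|_2^2 .
\]
All these integrals are finite, and we may assume $C\gamma_0\le1/2$. The hypotheses also hold with $r=0$ and $\eps=1$, and then $\nu_{i+1}=\nu_i=\nu$. Taking $q=4$ and $\gamma=\gamma_0$ gives the first claim. For the second, start from the first and iterate $k$ times with $\gamma=\gamma_0\eps^{1/k}$.
\end{proof}

We can now complete the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)} and {\rm(iii)}]
By Lemma \ref{fibers}, it is enough to estimate $\kappa_m(\Theta)$ when $\Sigma_n(\Theta)\le n\sigma_n<\infty$.

Given $\Pi$ and $X$, let $W$ be diagonal in a measurable basis of left singular vectors of $\Pi X$. Its $j$th eigenvalue is $\eps$ for $j\le kr$. For $j>kr$ it is $\min\{1,\nu_k(X)^2/s_j(\Pi X)^2\}$, understood as $1$ if $s_j(\Pi X)=0$. Since $s_j(\Pi X)\le s_j(X)$, the definition of $\nu_k$ gives
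\begin{equation}\label{W}
-\log\det W\le kr\log\frac1\eps+4\ell,\qquad
\|W^{1/2}\Pi X\|_{S_2}^2\le\ell\,\nu_k(X)^2+\eps\sum_{j\le kr}s_j(X)^2 .
\end{equation}

(ii) Let $t=n(1+\sigma_n)$, which bounds $\tr D(z)$ by \eqref{trace}. Take $r=0$, $\eps=1$ and $\ell=m$. By \eqref{W} and Lemma \ref{width}, Lemma \ref{weight} applies with $\alpha=Ct/m$ and $\Lambda=4m$. So $1-1/\kappa_m(\Theta)\le C't/m$ with $C'$ absolute, which proves (ii) when $m\ge2C't$. If $Cn\le m<2C't$, Theorem \ref{corona} and Proposition \ref{formula} give $\log\kappa_m(\Theta)\le C+Cn\sigma_n/m\le Ct/m$.

(iii) Fix $\theta'\in(\theta,1)$, and choose $q>2$ and $k$ with $2/q-2/k>\theta'$. Suppose that $\sigma_n\le\eps\le1$ with $\eps>0$, and take $r=\ell=n$ and $t=2n$. Now Lemma \ref{weight} applies with $\alpha=C_q\eps^{2/q-2/k}$ and $\Lambda=4n+kn\log(1/\eps)$. Hence
\[
1-1/\kappa_m(\Theta)\le C_q\,\eps^{2/q-2/k-Ckn/m}\le C_q\,\eps^{\theta'}\qquad\text{for } m\ge C_\theta n .
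\]
So $\log\kappa_m(\Theta)\le\eps^\theta$ whenever $\eps\le c_\theta$. If $\sigma_n<c_\theta$, we let $\eps$ decrease to $\sigma_n$. If $\sigma_n\ge c_\theta$, then (ii) gives $\log\kappa_m(\Theta)\le\sigma_n$ for $m\ge C_\theta n$.
\end{proof}

It remains to prove the two claims of sharpness. We use basic tuples with a constant range function $K_\Theta$, where $\Theta$ is a finite diagonal matrix of Blaschke factors.

\begin{remark}\label{sharp}\
\begin{enumerate}[label=(\alph*),wide]
\item \emph{The order $n/m$ is optimal.} Let $m\ge n$, and choose $M\in\N$ with $2m\le Mn\le3m$. Take the factors $b_a$ with $a=(1-\frac1{2M})e^{2\pi ij/M}$, $0\le j<M$, each repeated $n$ times. These points are separated and satisfy the Carleson condition, uniformly in $M$. So the sum of $\log|b_a(z)|^{-2}$ over all the points but the one pseudohyperbolically nearest to $z$ is at most $C$, and $\sigma_n\le C$. On the other hand, evaluating at $z=0$,
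\[
\log\kappa_m\ge\sigma_m\ge\frac{Mn-m}{mM}\ge\frac n{3m}.
\]
Since $N(2)\le Cn$ here, the factor $1/\eps$ in Corollary \ref{cor} is optimal as well.

\item \emph{The exponent $\theta=1$ is not allowed.} For each $k\in\N$ we construct $\Theta$ and $\eps\in(0,1)$ with
\begin{equation}\label{counter}
\Sigma_1(\Theta)\le C\eps,\qquad\kappa_m(\Theta)>1+\eps\quad\text{for all } m<k/2 .
\end{equation}
For a large absolute $n$ this gives $\sigma_n\le\eps/2<\log\kappa_m$, with $m/n$ as large as we wish. It also shows that Corollary \ref{cor}(a) does not hold uniformly for $\kappa>1$.

Let $C_2\ge1$ be the absolute constant that appears below. Choose $\rho_k,\dots,\rho_1>0$, in this order, with $C_2\rho_l\le\frac12\prod_{j>l}\rho_j$. Then choose a small $\eps\le\rho_1$. Put $E_0=\TT$ and $\tau_0=1$. For $l=1,\dots,k$, divide $E_{l-1}$ into arcs $Q$ of equal length $\delta_l$, the arcs of level $l$. Let $E_l$ be the union of the concentric arcs $\rho_lQ$, and put
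\[
a_Q=(1-\eps\delta_l)\zeta_Q,\qquad\tau_l=\eps^2\delta_l^2/k .
\]
We take $\delta_l\le\tau_{l-1}/k$, and so small that $\omega_z(E_l)\le2\rho_l$ whenever $1-|z|\ge\tau_{l-1}$. Let $\Theta=\operatorname{diag}(b_{a_Q})$, over the arcs of all levels.

The eigenvalues of $\Id-\Theta(z)\Theta(z)^*$ are the numbers $d_Q=1-|b_{a_Q}(z)|^2$. At level $l$ we have $d_Q\le4\eps\delta_l(1-|z|)/|1-\bar a_Qz|^2$. Thus a level with $1-|z|\le\tau_l$ contributes at most $4\eps/k$ in total. Suppose that there is a level with $1-|z|>\tau_l$, and let $l$ be the first one. At each level $j\ge l$, call the arc containing $z/|z|$ exceptional. The other arcs satisfy $d_Q\le C\eps\,\omega_z(Q)$, so together they contribute at most $C\eps\sum_{j\ge l}\omega_z(E_{j-1})\le C\eps$. An exceptional arc of level $j>l$ has $d_Q\le4\eps\delta_j/\tau_{j-1}\le4\eps/k$. Hence all the eigenvalues but one add up to at most $C\eps$. For small $\eps$ this proves the first part of \eqref{counter}.

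Now suppose that $\kappa_m(\Theta)\le1+\eps$, and take $\Phi$ from Proposition \ref{formula}(b). The functions $\phi_Q=\|\Phi^*e_Q\|^2$ are subharmonic, with $\phi_Q\le1$ and $\sum_Q\phi_Q\le m$. Testing (b) on $(1-\bar a_Qz)^{-1}e_Q\in K_\Theta$ gives $\phi_Q(a_Q)\ge1-\eps$, and so $\int(1-\phi_Q)\,d\omega_{a_Q}\le\eps$. On $\rho_lQ$ the density of $\omega_{a_Q}$ is at least $c\eps/(\rho_l^2\delta_l)$. Therefore $\int_{\rho_lQ}(1-\phi_Q)\le C_2\rho_l|\rho_lQ|$. Since $|E_k|=|E_l|\prod_{j>l}\rho_j$, we get
\[
\sum_{Q\text{ of level }l}\ \int_{E_k}\phi_Q\ \ge\ |E_k|-C_2\rho_l|E_l|\ \ge\ \tfrac12|E_k| .
\]
Summing over $l$ gives $m\ge k/2$. This proves \eqref{counter} and completes the proof of Theorem \ref{main}.
\end{enumerate}
\end{remark}

\end{document}
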